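\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=24cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\def\<{\langle}
\def\>{\rangle}
\def\H{\mathbb H}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\eps{\epsilon}
\newcommand{\ncl}[1]{\<\!\< #1\>\!\>}

\title{Selberg's Lemma and Malcev's Theorem fail for almost hyperbolic Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In every dimension $n\ge 4$ we construct complete Einstein manifolds, with sectional curvature arbitrarily close to $-1$, whose fundamental groups are infinite, finitely generated, and have no nontrivial homomorphisms to finite, linear or finitely presented groups. More generally, the homomorphisms to such groups can be prescribed to be those of any finitely generated group, and the torsion can be prescribed as well.
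\end{abstract}

A finitely generated group of isometries of $\H^n$ is linear. It is therefore virtually torsion-free (Selberg) and residually finite (Malcev). Margulis \cite{Margulis} asked whether the first conclusion survives for Hadamard manifolds. Kapovich \cite{Kapovich} showed that it does not, even when the curvature is arbitrarily close to $-1$. In his examples the obstruction is unbounded torsion, and the metrics are only smooth; he left the real-analytic case open.

One could still hope that some part of linearity persists when the torsion is bounded or absent, or when the metric is analytic, or when it satisfies the Einstein equation. We show that even under all these assumptions together there is no restriction on the finite quotients or the linear representations of the group.

\begin{thm}\label{thm:main}
Let $n\ge 4$ and $\eps>0$. Let $Q$ be a finitely generated group, $G$ a countable group, and $\mathcal K\subset\{2,3,\dots\}$ a possibly empty set. There exist an $n$-dimensional Einstein Hadamard manifold $X$ with $-1-\eps\le K_X\le -1$, a finitely generated discrete group $\Ga<\Isom(X)$, and an epimorphism $\theta:\Ga\to Q$ with infinite kernel, such that:

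1. Every homomorphism $\Ga\to G$ factors through $\theta$.

2. The nontrivial point stabilizers in $\Ga$ are cyclic, and the set of their orders is $\mathcal K$. In particular, $\Ga$ is torsion-free if $\mathcal K=\emptyset$.
\end{thm}

Up to isomorphism there are only countably many finitely presented groups. The same holds for finitely generated linear groups, since each of them is linear over a finitely generated field. Taking $G$ to be the direct sum of all these groups, we obtain the following.

\begin{cor}\label{cor:main}
Let $n\ge 4$ and $\eps>0$. Among complete Einstein $n$-manifolds and $n$-orbifolds with sectional curvature in $[-1-\eps,-1]$ and infinite finitely generated fundamental group $\Ga$, there are:

1. A manifold for which every homomorphism from $\Ga$ to a finitely presented group, or to a linear group over any field, is trivial. This manifold has no nontrivial connected finite covers.

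2. Two orbifolds with the same property. In the first, $\Ga$ has torsion and all its nontrivial finite subgroups have order $2$. In the second, $\Ga$ has elements of every finite order.

3. For each finitely generated group $Q$, a manifold for which $\Ga$ and $Q$ have isomorphic profinite completions.
\end{cor}

Einstein metrics are real-analytic in harmonic coordinates \cite{DK}. So Part 2 answers Kapovich's question, with the same dimensions and the same pinching as in his theorem.

\medskip
The construction in \cite{Kapovich} closes the infinitely many cusps of the hyperbolic manifolds found in \cite{KP}, so the relations it imposes are high powers of given parabolic elements. We need to choose the relations freely, and we use closed geodesics in place of cusps. Let $N$ be a hyperbolic $3$-manifold, viewed as a totally geodesic hypersurface in the hyperbolic $4$-manifold $N\times\R$. If a long closed geodesic of $N$ has a wide embedded tube, then we can bend it into the fourth dimension until it becomes a large round circle in $\H^4$. The bending is barely visible at the boundary of the tube, so the geodesic is killed at a small cost in curvature. The error is concentrated near a hypersurface, which allows us to correct the metric to an Einstein one. Finally, we take for $N$ an infinite cyclic cover of a fibered manifold. Its deck group moves any relation arbitrarily far from those already imposed, so we can destroy the unwanted homomorphisms to $G$ one at a time.

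\medskip
Several ingredients have earlier sources. Killing long, well separated geodesics is the geometric small cancellation of Gromov \cite[\S 5.5]{Gromov}. Small cancellation has long been used to remove finite and other quotients; see \cite{Pride, Olshanskii, MO}. Smoothing inside wide tubes is due to Gromov and Thurston \cite{GT}. Baker and Cooper \cite{BC} used the fourth dimension to attach a surface to a hyperbolic $3$-manifold along a geodesic with a wide tube; their gluing preserves constant curvature and kills nothing. Einstein metrics were constructed on Dehn fillings of cusps by Anderson and Bamler \cite{Anderson, Bamler}, and on branched covers by Fine--Premoselli and Hamenst\"adt--J\"ackel \cite{FP, HJ2}. Our analytic step follows the method of Tian, as developed in \cite{HJ1}. Hyperbolic groups which are not residually finite have recently been constructed \cite{OpenAI, ST}; we do not use them.

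\medskip
Theorem \ref{thm:main} is false for $\eps=0$, and for $n\le 3$, where Einstein metrics have constant curvature. The groups in Parts 1 and 2 of Corollary \ref{cor:main} cannot be finitely presented. We do not settle whether a {\em closed} manifold with curvature sufficiently close to $-1$ has residually finite fundamental group.

Throughout, $C$ denotes a universal constant whose value may change from line to line.

\section{Wide geodesics in hyperbolic $3$-manifolds}

All hyperbolic $3$-manifolds below are complete and orientable.

\begin{definition}
Let $N=\H^3/F$. A loxodromic element $\ga\in F$ with axis $A$ is {\em $R$-wide} if its translation length is at least $R$ and $d(A,gA)>2R$ for all $g\in F-\<\ga\>$.
\end{definition}

In this case the closed $R$-neighborhood of $A$, modulo $\<\ga\>$, embeds in $N$. We call its image the {\em tube} of $\ga$. The next proposition supplies all the relations that we will impose.

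\begin{prop}\label{prop:wide}
For every $R>0$ and every finitely generated group $Q$ there exist a hyperbolic manifold $N=\H^3/F$ with $F$ finitely generated, a nontrivial normal subgroup $\La\lhd F$, and an isometry $t$ of $\H^3$ normalizing $F$ and $\La$, such that:

1. $t$ generates a properly discontinuous action of $\Z$ on $N$, and acts trivially on $F/\La$.

2. $\La$ is normally generated in $F$ by a finite set $\mathcal V$ of $R$-wide elements.

3. There is a set $\mathcal W\subset F$ of $R$-wide elements with $F/\ncl{\La,\mathcal W}\cong Q$.
\end{prop}

We use Agol's theorem \cite{Agol}: every closed hyperbolic $3$-manifold $M$ has a finite cover which fibers over the circle, and every finitely generated subgroup of $\pi_1M$ is separable, that is, an intersection of subgroups of finite index. Separability has the following consequence.

\medskip\noindent
$(*)$ {\em Suppose that a finitely generated subgroup $H<\pi_1M$ acts cocompactly on a closed set $Y\subset\H^3$. Then $H$ lies in a subgroup $\pi'<\pi_1M$ of finite index such that $d(Y,gY)>2R$ for all $g\in\pi'-H$.}

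\medskip\noindent
Indeed, the elements $g$ with $d(Y,gY)\le 2R$ form finitely many double cosets $HgH$, and we can separate $H$ from those other than $H$ itself.

\begin{proof}[Proof of Proposition \ref{prop:wide}]
Fix a finite symmetric generating set of $Q$ containing the identity, and let $\nu$ be its cardinality.

\medskip
{\em Step 1: A fibered manifold with many geodesic surfaces.}
Start with a closed hyperbolic $3$-manifold containing an immersed closed totally geodesic surface, for instance a finite cover of the right-angled dodecahedral orbifold. By Agol's theorem, residual finiteness and $(*)$, we may pass to a finite cover with the following properties. It fibers over the circle, all its closed geodesics are longer than $4R$, and it contains an embedded two-sided closed totally geodesic surface $\Si$ whose distinct lifts to $\H^3$ are more than $2R$ apart. These properties persist in finite covers, with $\Si$ replaced by its full preimage.

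Cut the manifold along $\Si$. In each piece the boundary subgroups have infinite index. By separability, there is a finite quotient of the fundamental group in which the image of each boundary subgroup has index at least $3$ in the image of the group of its piece. In the corresponding cover all vertices of the graph dual to $\Si$ have valence at least $3$. After a further finite cover, the dual graph has first Betti number at least $\nu$.

Let $\psi$ be the epimorphism to $\Z$ given by the fibration. It is nontrivial on the group of each closed totally geodesic surface. Otherwise that group would have finite index in the closed surface group $\ker\psi$, whose limit set is the whole sphere. Thus $\psi$ maps the group of each piece to a subgroup of finite index in $\Z$. Let $c$ be a common multiple of these indices, pass to the cover with group $\psi^{-1}(c\Z)$, and replace $\psi$ by $\psi/c$. Call the resulting manifold $M_0$. Now $\psi$ is surjective on the group of every piece, and the Betti number of the dual graph has not decreased.

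Choose components $\Si_1,\dots,\Si_\nu$ of $\Si$ dual to edges outside a maximal tree. Then $V_0=M_0-\bigcup\Si_j$ is connected and $\psi(\pi_1V_0)=\Z$.

\medskip
{\em Step 2: A graph with long edges.}
Let $\Theta$ be the oriented graph with two vertices $v,v'$, loops $u_0,\dots,u_\nu$ at $v$, a loop $u'$ at $v'$, an edge $e$ from $v$ to $v'$, and an edge $e'$ from $v'$ to $v$. Give each $u_j$ weight $1$, give $u'$ weight $-1$, and give $e,e'$ weight $0$.

Fix a base point in $V_0$. For each edge $x$ choose a based loop $s_x$ in $M_0$ such that $\psi(s_x)$ is the weight of $x$. We require that $s_{u_j}$, for $j\ge1$, cross $\Si_j$ exactly once and miss the other $\Si_i$, and that all the remaining loops lie in $V_0$. This is possible since $\psi(\pi_1V_0)=\Z$. Coorient $\Si_j$ so that the crossing is positive.

The group $\pi_1V_0\cap\ker\psi$ is nonelementary. We can therefore choose loxodromic elements $a_x,b_x$ in it whose attracting and repelling fixed points satisfy the following conditions: the points $a_x^+,b_x^-$, as $x$ ranges over all edges, are pairwise distinct, and $a_x^-\ne s_x(b_x^+)$ for each $x$. Give every edge of $\Theta$ length $m$ and map $\Theta$ to $M_0$ by
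$$
x\mapsto a_x^m\, s_x\, b_x^m .
$$
After straightening $a_x^m$ and $s_xb_x^m$, reduced paths in the universal covering tree $\tilde\Theta$ map to broken geodesics in $\H^3$. The segments have lengths comparable to $m$. By the choice of fixed points, the Gromov products at the break points are bounded independently of $m$. Hence for large $m$ the map $\tilde\Theta\to\H^3$ is a quasi-isometric embedding, with constants independent of $m$. In particular $\pi_1(\Theta,v)$ maps isomorphically to a subgroup $S<\pi_1M_0$.

By the Morse lemma, each line in $\tilde\Theta$ determines a geodesic of $\H^3$ at uniformly bounded Hausdorff distance from its image. Disjoint lines in $\tilde\Theta$ are at least $m$ apart. Fix $m$ so large that they determine geodesics more than $2R$ apart. All these geodesics lie in a closed set $Y$ on which $S$ acts cocompactly. By $(*)$ there is a finite cover $M_1\to M_0$ with $S<\pi_1M_1$ and
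\begin{equation}\label{eq:sep}
d(Y,gY)>2R\qquad\text{for all } g\in\pi_1M_1-S .
\end{equation}

To record crossings, we represent $a_x,b_x$ by loops in $V_0$. The map $\Theta\to M_0$ lifts to $M_1$. Let $\Si_j'\subset M_1$ be the component of the preimage of $\Si_j$ crossed by $u_j$. The graph meets $\bigcup\Si'_j$ only at these $\nu$ crossings. Therefore $V_1=M_1-\bigcup\Si_j'$ is connected. It contains the loop $u_0$, whose class $t_0\in\pi_1M_1$ satisfies $\psi(t_0)=1$.

Put $F_1=\pi_1M_1\cap\ker\psi$ and $N_1=\H^3/F_1$. The group $F_1$ is a closed surface group. The preimage of $V_1$ in $N_1$ is connected. The preimage of each $\Si'_j$ has finitely many components, which are cyclically permuted by $t_0$. Let $\mathcal A$ be the set of all these components, so that $\nu\le|\mathcal A|<\infty$, and let $\Phi$ be the free group on $\mathcal A$. Reading off crossings defines an epimorphism
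$$
\rho:F_1\to\Phi .
$$
Let $t$ be a positive power of $t_0$ which preserves each element of $\mathcal A$. The lifts of $u_0$ cross nothing, so $\rho(t\ga t^{-1})=\rho(\ga)$ for all $\ga\in F_1$.

We claim that {\em every nonempty positive word in $\mathcal A$ is the image under $\rho$ of an $R$-wide element of $F_1$.} Let $\Theta_\infty$ be the infinite cyclic cover of $\Theta$ defined by the weights, so that $\pi_1\Theta_\infty=S\cap F_1$. For $l\ge1$ the loop
$$
u_{j_1}\cdots u_{j_l}\; e\;(u')^{l}\,e'
$$
lifts to a {\em simple} closed curve in $\Theta_\infty$: it goes up over $v$ and comes down over $v'$. Let $\ga\in S\cap F_1$ be its class. The component crossed by a lift of $u_j$, $j\ge 1$, runs through all the components over $\Si'_j$ as the starting level varies. By inserting letters $u_0$ we can therefore make $\rho(\ga)$ any nonempty positive word.

The preimage of our simple closed curve in $\tilde\Theta$ is a disjoint union of lines, indexed by the cosets of $\<\ga\>$ in $S\cap F_1$. So the axis $A$ of $\ga$ satisfies $d(A,gA)>2R$ for $g\in (S\cap F_1)-\<\ga\>$. For $g\in F_1-S$ the same inequality follows from \eqref{eq:sep}. The translation length of $\ga$ exceeds $4R$ by Step 1. This proves the claim.

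\medskip
{\em Step 3: The quotient $Q$.}
Let $\Phi^+<\Phi$ be the subgroup of words of even length, and put
$$
F=\rho^{-1}(\Phi^+),\qquad \La=\ker\rho,\qquad N=\H^3/F .
$$
Then $F$ is a closed surface group, $\La\neq1$ since $F$ is not free, and Part 1 holds.

Map $\mathcal A$ onto the set of pairs $(q,1)\in Q\times\Z/2$, where $q$ runs through our generating set. This defines an epimorphism $\Phi\to Q\times \Z/2$. Its kernel $J$ lies in $\Phi^+$, and $\Phi^+/J\cong Q$. For each letter $y$ there is a letter $\bar y$ with inverse image in $Q\times\Z/2$, that is, $y\bar y,\bar yy\in J$. Let $J_0$ be the subgroup generated by the positive words in $J$. For such a word $w$ we have
$$
ywy^{-1}=(yw\bar y)(y\bar y)^{-1}\in J_0,\qquad y^{-1}wy=(\bar yy)^{-1}(\bar ywy)\in J_0 .
$$
Hence $J_0$ is normal in $\Phi$. Modulo $J_0$ every word equals a positive word, so $J=J_0$. An element of $F$ which is $R$-wide in $F_1$ is also $R$-wide in $F$. Part 3 now follows from the claim in Step 2.

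\medskip
{\em Step 4: The kernel $\La$.}
The lifts of the surfaces in $\mathcal A$ are planes which cut $\H^3$ into convex regions. By van Kampen's theorem, $\La$ is generated by the $F_1$-stabilizers of these regions. If $U$ is a region and $g\in F$, then $U$ and $gU$ are separated by an even number of planes. Thus either $gU=U$, or every point of $\bar U$ is more than $2R$ away from every point of $g\bar U$.

Let $\La'\lhd F$ be generated by the $R$-wide elements of $F$ that lie in $\La$. Suppose that $\La'\ne \La$. Then some element $\ga\notin\La'$ stabilizes a region $U$. The length spectrum of $M_1$ is discrete, so we may choose $\ga$ with the least possible translation length $\ell$. Its axis $A$ lies in $\bar U$.

Since $\ga$ is not $R$-wide, there are $g\in F-\<\ga\>$ and $p,q\in A$ with $d(p,gq)\le 2R$. By the preceding observation $gU=U$. Replacing $(g,q)$ by $(g\ga^i,\ga^{-i}q)$, we may assume that $q\in[p,\ga p]$. Put $\ell_1=d(p,q)$ and $\ell_2=d(q,\ga p)$, so that $\ell_1+\ell_2=\ell$. Then
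$$
d(p,gp)\le 2R+\ell_1,\qquad d(p,g\ga p)\le 2R+\ell_2 .
$$
Both $g$ and $g\ga$ are nontrivial, so their translation lengths exceed $4R$. It follows that $\ell_1,\ell_2>2R$, and then that both translation lengths are less than $\ell$. By minimality $g,g\ga\in\La'$. Hence $\ga\in\La'$, a contradiction.

Thus $\La$ is generated by $R$-wide elements. Since $F$ is finitely generated and $F/\La\cong\Phi^+$ is finitely presented, finitely many of them generate $\La$ normally. This proves Part 2.
\end{proof}

\section{Warped products}\label{sec:warp}

For a Riemannian metric $g$ in dimension $n$, let $\E$ be its curvature tensor minus the tensor of constant curvature $-1$ built from $g$. The Ricci contraction of $\E$ is $\Ric+(n-1)g$. We need two cases of the curvature formulas for warped products \cite[\S 7]{BO}.

\medskip
First, consider $\R\times Y$ with the metric $dz^2+\cosh^2\! z\; g_Y$. As covariant tensors,
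\begin{equation}\label{eq:cosh}
\E=\cosh^2\! z\;\E_Y,\qquad\text{so that}\qquad |\E|=|\E_Y|/\cosh^2\! z .
\end{equation}
This operation raises the dimension by one. It preserves completeness, the bound $|K+1|\le\delta$, and the equation $\Ric=-(\dim-1)g$. Isometries of $Y$ extend to it.

\medskip
Second, let $f$ be a positive function on a domain in $\H^3$, and consider $g_{\H^3}+f^2ds^2$. Up to symmetries and sign convention, the only nonzero components of $\E$ are those with two entries equal to the unit vector $f^{-1}\partial_s$. They form the tensor
\begin{equation}\label{eq:hess}
(\Hess f-f\,g_{\H^3})/f .
\end{equation}
This tensor vanishes if $f$ is a linear function in the hyperboloid model.

We write $g_{\H^3}=dz^2+\cosh^2\! z\,(dr^2+\sinh^2\! r\,d\phi^2)$. The hyperboloid coordinates are
$$
x_0=\cosh z\cosh r,\qquad x_1+ix_2=\cosh z\,\sinh r\;e^{i\phi},\qquad x_3=\sinh z .
$$
Let $s\in\R/\ell\Z$. The choice $f=x_0$ gives the quotient of $\H^4$ by a translation of length $\ell$. We will replace it by
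\begin{equation}\label{eq:f}
f=x_0-b\,x_3,\qquad\text{where}\quad \omega=\frac{2\pi}{k\ell},\quad b=\sqrt{1+\omega^2},
\end{equation}
and $k\ge1$ is an integer. We assume that $\ell\ge 4$, so that $b\le 2$. Then $f>0$ for $r\ge2$.

Put $y_0=(bx_0-x_3)/\omega$ and $y_3=f/\omega$. Since $y_0^2-y_3^2=x_0^2-x_3^2$, the map
\begin{equation}\label{eq:model}
(x,s)\mapsto (y_0,x_1,x_2,\zeta),\qquad \zeta=y_3\,e^{i\omega s}\in\mathbb C,
\end{equation}
is an isometry from $\{f>0\}\times\R/\ell\Z$ onto $(\H^4-\{\zeta=0\})/\Z_k$. Here $\Z_k$ acts by rotating $\zeta$. The function $r$ extends continuously to $\H^4$, and $r<2$ on the plane $\{\zeta=0\}$.

For $a\ge 2$ put $B_a=\{r\le a\}\subset\H^4$. As $x_0=(by_0-|\zeta|)/\omega$, this set is given by
$$
\omega\sqrt{x_1^2+x_2^2}\ \le\ \tanh a\;(b\,y_0-|\zeta|).
$$
The inequality defines a convex cone. Hence {\em $B_a$ is a closed convex $\Z_k$-invariant subset of $\H^4$.}

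\section{Closing wide tubes}\label{sec:close}

Let $N=\H^3/F$ be a hyperbolic $3$-manifold. Let $\ga_1,\ga_2,\ldots\in F$ be $R$-wide elements with pairwise disjoint tubes, and let $k_i\ge1$ be integers. The family of tubes is locally finite, since every point of a tube is within distance $R$ of the center of an embedded unit ball in that tube. In this section $R$ exceeds a universal constant. No constant depends on $N$, the $\ga_i$ or the $k_i$.

We modify the hyperbolic metric $dz^2+\cosh^2\! z\; g_N$ of $N\times\R$ over each tube. Dropping the index $i$, write the metric of the tube as
$$
g_N=dr^2+\sinh^2\! r\,(d\phi+\tau\,ds)^2+\cosh^2\! r\,ds^2,\qquad r\le R,\quad s\in\R/\ell\Z .
$$
Here $\ell\ge R$ is the translation length of $\ga$ and $\tau\ell\in[-\pi,\pi]$ is its rotation angle. In particular $|\tau|\le\pi/R$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\chi_1(r)=\chi(r-R+4)$ and $\chi_2(r)=1-\chi(r-R+2)$. With $b$ as in \eqref{eq:f}, define
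\begin{gather*}
\bar g=dz^2+\cosh^2\! z\,\big(dr^2+\sinh^2\! r\,(d\phi+\chi_2\tau\,ds)^2\big)+f^2ds^2,\\
f=\cosh z\cosh r-b\,\chi_1\sinh z ,
\end{gather*}
on the set where $f>0$. For $r\ge R-1$ this is the original metric. For $r\le R-4$ it is the metric determined by \eqref{eq:f}, and we complete this part to $B_{R-4}/\Z_k$ by means of \eqref{eq:model}. Doing so for all the tubes gives a Riemannian $4$-orbifold $(O,\bar g)$. We call the sets $\{R-4\le r\le R-1\}$ its {\em shells}.

On the torus $\{r=R-4,\ z=0\}$, the $\phi$-circle is trivial in $\pi_1(B_{R-4}/\Z_k)=\Z_k$ and the $s$-circle is a generator. By van Kampen's theorem,
\begin{equation}\label{eq:pi}
\Ga:=\pi_1(O)=F/\ncl{\ga_1^{k_1},\ga_2^{k_2},\dots}.
\end{equation}

\begin{lemma}\label{lem:curv}
The orbifold $O$ is complete. The tensor $\E$ of $\bar g$ vanishes outside the shells, and on them
$$
|\E|+|\nabla\E|+|\nabla^2\E|\le\frac{C}{R\cosh^2\! z}.
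$$
\end{lemma}

\begin{proof}
Outside the sets $\{r<2\}$, the metric $\bar g$ is uniformly bi-Lipschitz to the complete hyperbolic metric of $N\times\R$. Each $B_{R-4}/\Z_k$ is complete. Since $|dr|\le1$, a path of finite length crosses the collars $\{2\le r\le R-4\}$ only finitely often, so it eventually stays in one complete piece. Hence $O$ is complete.

Outside the shells $\bar g$ is hyperbolic. For $r\ge R-3$ we have $\bar g=dz^2+\cosh^2\! z\;g'$, where $g'$ does not depend on $z$. In the coframe $dr$, $\sinh r\,d\phi$, $\cosh r\,ds$, the metric $g'$ differs from the untwisted hyperbolic metric by $O(|\tau|)$, together with its first four derivatives. The estimate there follows from \eqref{eq:cosh}.

For $R-4\le r\le R-3$ we use \eqref{eq:hess}. Regard $\chi_1$ as a function on the factor $\H^2$ with polar coordinates $(r,\phi)$. Then
$$
\Hess(\chi_1\sinh z)-\chi_1\sinh z\;g_{\H^3}
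=\sinh z\,\Hess_{\H^2}\chi_1+\frac{d\chi_1\otimes dz+dz\otimes d\chi_1}{\cosh z}.
$$
In $\H^3$ we have $|\Hess_{\H^2}\chi_1|\le C/\cosh^2\! z$ and $|d\chi_1|\le C/\cosh z$. So the right side has norm at most $C/\cosh z$, and the same is true of its first two covariant derivatives. On the other hand $f\ge\frac12\cosh z\cosh r$, and the first two derivatives of $\log f$, which govern the connection of $\bar g$, are bounded. This gives the estimate with $Ce^{-R}$ in place of $C/R$.
\end{proof}

Thus $O$ is complete and negatively curved, and hence developable \cite[III.$\mathcal G$, Theorem 2.15]{BH}. Its universal cover $(X,\bar g)$ is a Hadamard manifold, on which $\Ga$ acts faithfully and properly discontinuously. The nontrivial point stabilizers are the local groups $\Z_{k_i}$ with $k_i\ge2$.

Balls in $X$ grow roughly like $e^{3\,\mathrm{radius}}$. The next lemma says that the curvature error grows more slowly, as it would along a hyperplane. The point to check is that the shortcuts created by killing the $\ga_i$ do not spoil this.

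\begin{lemma}\label{lem:growth}
For every $x\in X$,
$$
\int_X e^{-\frac52 d(x,y)}\,|\E(y)|^2\,dy\le C/R^2 .
$$
\end{lemma}

\begin{proof}
Let $N'\to N$ be the cover corresponding to $\ker(F\to\Ga)$, and let $d'$ be its distance function. The geodesic of $\ga_i$ lifts to closed geodesics of length $k_i\ell_i$ in $N'$, and all these lifts have disjoint embedded $R$-tubes. The manifold $X$ is the union of the following pieces. For each lifted geodesic there is a copy of $B_5$, which we call a {\em core}. The remaining piece is $N'_{out}\times\R$, where $N'_{out}$ is the complement in $N'$ of the open $5$-tubes.

For $r\ge5$ we have $f\ge0.97\cosh z\cosh r$. Since $\tau$ is small, the projection
$$
p:N'_{out}\times\R\to N'
$$
multiplies lengths by at most $1.1$. Put $\kappa=2.5/1.1$, and note that $\kappa>2$.

\medskip
{\em Crossing one core.} A core $B$ is closed, connected and locally convex in $X$, hence convex. So its distance function is that of $\H^4$. For $y,y'\in\partial B$ let $\Delta(y,y')\le\pi/\omega$ be the distance between their $s$-coordinates in $\R/k\ell\Z$. On $\partial B$ we have $f\ge1$. Therefore \eqref{eq:model} gives
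$$
\cosh d(y,y')\ge1+\frac{1-\cos(\omega\Delta)}{\omega^2}\ge1+\frac{2\Delta^2}{\pi^2},
$$
and so $d(y,y')\ge2\log(1+\Delta)-C$. For any $u\in B$ choose a nearest point $u^*\in\partial B$. Since $d(u^*,y)\le 2d(u,y)$ for $y\in\partial B$, we get
\begin{equation}\label{eq:core}
d(u,y)\ge\log\big(1+\Delta(u^*,y)\big)-C .
\end{equation}

{\em Counting in $N'$.} On each lifted geodesic choose equally spaced points, with spacing between $1/2$ and $1$. Let $\mathcal N$ be the set of all these points. The open balls of radius $1/4$ around them are embedded and disjoint, while a ball of radius $a$ in $N'$ has volume at most $Ce^{2a}$. Hence for every $q\in N'$,
\begin{equation}\label{eq:count}
\int_{N'}e^{-\kappa d'(q,\cdot)}\le C,\qquad
\sum_{a\in\mathcal N}e^{-\kappa d'(q,a)}\le C,\qquad
\sum_{a\in\mathcal N,\ d'(q,a)\ge R}e^{-\kappa d'(q,a)}\le Ce^{-(\kappa-2)R}.
\end{equation}
Also, for $a\in\mathcal N$, summing over the points $a'\in\mathcal N$ on the same geodesic gives
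\begin{equation}\label{eq:along}
\sum_{a'}\big(1+\Delta(a,a')\big)^{-5/2}\le C .
\end{equation}

{\em Summing over itineraries.} Put $q_0=p(x^*)$ if $x$ lies in a core, and $q_0=p(x)$ otherwise. Let $y$ lie in a shell of $X$ and put $q=p(y)$. The segment $[x,y]$ meets $m\ge0$ distinct cores, each in an interval. If $m=0$, then $e^{-\frac52d(x,y)}\le e^{-\kappa d'(q_0,q)}$.

Suppose that $m\ge1$. Let $a_j,a'_j\in\mathcal N$ be points on the geodesic of the $j$-th core whose $s$-coordinates are nearest to those of the entry and exit points. If $x$ lies in the first core, we use $x^*$ as the entry point. The entry and exit points project to within distance $6$ of $a_j$ and $a_j'$. Using \eqref{eq:core} inside the cores and $p$ outside them, we find that $e^{-\frac52d(x,y)}$ is at most
$$
C^m\,e^{-\kappa d'(q_0,a_1)}\;\prod_{j=1}^m\big(1+\Delta(a_j,a'_j)\big)^{-5/2}\;
\prod_{j=1}^{m-1}e^{-\kappa d'(a'_j,a_{j+1})}\;\; e^{-\kappa d'(a'_m,q)} .
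$$
Here $d'(a'_j,a_{j+1})\ge R$, since these two points lie on the central geodesics of disjoint tubes.

Let $W(q)$ be $e^{-\kappa d'(q_0,q)}$ plus the sum of these expressions over all $m\ge1$ and all sequences in $\mathcal N$ with $a_j,a'_j$ on a common geodesic and $d'(a'_j,a_{j+1})\ge R$. Then $e^{-\frac52d(x,y)}\le W(q)$, whatever the $z$-coordinate of $y$. Integrate in $q$, and then sum over $a'_m,a_m,\dots,a'_1,a_1$ in this order. By \eqref{eq:count} and \eqref{eq:along}, for large $R$,
$$
\int_{N'}W\le C+\sum_{m\ge1}C^m e^{-(\kappa-2)R(m-1)}\le C .
$$
On the shells the volume element is at most $C\cosh^3\! z\,dz\,dq$. By Lemma \ref{lem:curv}, the integral in the statement is therefore at most
$$
\frac{C}{R^2}\int_\R\frac{dz}{\cosh z}\int_{N'}W\le\frac{C}{R^2}.\qedhere
$$
\end{proof}

\section{Einstein metrics}

For closed manifolds, the next statement is essentially \cite[Theorem 1]{HJ1}. We need it for a Hadamard manifold, equivariantly, so we give the proof.

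\begin{prop}\label{prop:einstein}
There is $\eta_0>0$ with the following property. Let $\eta\le\eta_0$, and let $(X,\bar g)$ be a $4$-dimensional Hadamard manifold such that
$$
|\E|+|\nabla\E|+|\nabla^2\E|\le\eta,\qquad \sup_{x\in X}\int_Xe^{-\frac52d(x,y)}|\E(y)|^2\,dy\le\eta^2 .
$$
Then $X$ carries a smooth complete metric $g$ with $\Ric(g)=-3g$ and $\|g-\bar g\|_{C^2}\le C\eta$, which is invariant under all isometries of $\bar g$.
\end{prop}

\begin{proof}
All norms and derivatives refer to $\bar g$. We define H\"older norms by parallel transport along geodesics of length at most $1$, so that they are invariant under isometries. The curvature and its first two derivatives are bounded and the injectivity radius is infinite. Hence the interior Schauder estimates hold on unit balls with universal constants.

Put $w_x=e^{-\frac54d(x,\cdot)}$. For symmetric $2$-tensors define
$$
\|u\|_0=\|u\|_{C^{0,1/2}}+\sup_x\|w_xu\|_{L^2},\qquad
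\|h\|_2=\|h\|_{C^{2,1/2}}+\sup_x\big(\|w_xh\|_{L^2}+\|w_x\nabla h\|_{L^2}\big).
$$
Let $\beta=\delta_{\bar g}+\frac12d\tr_{\bar g}$ be the Bianchi operator, and let $\xi(g)$ be the vector field dual to $\beta(g)$ with respect to $g$. We solve the gauged Einstein equation
$$
\Psi(g):=\Ric(g)+3g+\tfrac12\mathcal L_{\xi(g)}g=0 .
$$
Its expansion at $\bar g$ is (see \cite[\S2.2]{HJ1})
$$
\Psi(\bar g+h)=E+\tfrac12Lh+P(h),\qquad E=\Ric(\bar g)+3\bar g,\qquad L=\Delta_L+6,
$$
where $\Delta_L$ is the Lichnerowicz Laplacian. By hypothesis $\|E\|_0\le C\eta$, and
$$
Lh=\nabla^*\nabla h-2h+2(\tr h)\bar g+O(\eta|h|).
$$

{\em The linear estimate.} We use Koiso's identity \cite{Koiso}. For compactly supported $h$, integration by parts gives
$$
0\le\int\tfrac12|\nabla_ih_{jk}-\nabla_jh_{ik}|^2+|\delta h|^2=\int|\nabla h|^2-4|h|^2+(\tr h)^2+O(\eta|h|^2).
$$
So the quadratic form $\mathfrak q$ of $L$ satisfies
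\begin{equation}\label{eq:koiso}
\mathfrak q(h)\ge(2-C\eta)\|h\|_{L^2}^2,\qquad \mathfrak q(h)\ge\|\nabla h\|_{L^2}^2-C\|h\|_{L^2}^2 .
\end{equation}
If $h$ is of class $C^2$ and $w$ is a compactly supported Lipschitz function, then
$$
\mathfrak q(wh)=\int\<Lh,w^2h\>+|\nabla w|^2|h|^2 .
$$
Suppose that $w_xh$ and $w_xLh$ lie in $L^2$. Take for $w$ the product of $w_x$ with cutoff functions which increase to $1$ and whose gradients tend uniformly to $0$. We have $|\nabla w_x|^2\le\frac{25}{16}w_x^2$ and $\frac{25}{16}<2$. Therefore, for small $\eta$, \eqref{eq:koiso} yields
\begin{equation}\label{eq:agmon}
\|w_xh\|_{L^2}+\|w_x\nabla h\|_{L^2}\le C\|w_xLh\|_{L^2}.
\end{equation}
The Schauder estimate reads
$$
\|h\|_{C^{2,1/2}(B(x,1))}\le C\big(\|Lh\|_{C^{0,1/2}(B(x,2))}+\|h\|_{L^2(B(x,2))}\big).
$$
Together with \eqref{eq:agmon}, it shows that $\|h\|_2\le C\|Lh\|_0$ whenever $w_xh\in L^2$ for all $x$.

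If $u$ is compactly supported and $\|u\|_0<\infty$, then \eqref{eq:koiso} and the Lax--Milgram theorem give a solution $h\in H^1$ of $Lh=u$. It is locally of class $C^{2,1/2}$, so the estimate applies to it. For general $u$ with $\|u\|_0<\infty$, multiply $u$ by cutoff functions and pass to a limit, using the Arzel\`a--Ascoli theorem and Fatou's lemma. We obtain a solution $h=L^{-1}u$ with
$$
\|L^{-1}u\|_2\le C\|u\|_0 .
$$
By \eqref{eq:agmon}, it is the only solution with $\|h\|_2<\infty$.

\medskip
{\em The nonlinear equation.} The operator $\Psi$ is quasilinear. Thus $P(h)=P_1(h)\nabla^2h+P_2(h,\nabla h)$, where $P_1,P_2$ are smooth in their arguments, $P_1(0)=0$, and $P_2$ vanishes to second order at $0$. For $h,h'$ small in $C^2$ we have, pointwise,
$$
|P(h)-P(h')|\le C\big(|h|+|h'|+|\nabla h|+|\nabla h'|\big)\|h-h'\|_{C^2}+C|h-h'|\,\|h'\|_{C^2}.
$$
This controls the weighted $L^2$ norms. The product rule controls the H\"older norms. Hence, on a small ball,
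$$
\|P(h)-P(h')\|_0\le C\big(\|h\|_2+\|h'\|_2\big)\|h-h'\|_2 .
$$
For small $\eta$, the map $h\mapsto-2L^{-1}(E+P(h))$ is therefore a contraction of a ball $\{\|h\|_2\le C\eta\}$ into itself. It commutes with the isometries of $\bar g$, so its fixed point $h$ is invariant under them.

The metric $g=\bar g+h$ is complete, satisfies $\Psi(g)=0$, and is smooth by elliptic regularity. Also $\Ric(g)\le-2g$, and $\xi=\xi(g)$ is bounded. Apply the Bianchi operator of $g$ to the equation $\Psi(g)=0$. This gives $\nabla^*\nabla\xi-\Ric(\xi)=0$, with all operators now taken for $g$. Consequently $\tr_g\Hess|\xi|^2\ge4|\xi|^2$, and the Omori--Yau maximum principle gives $\xi=0$; compare \cite[Lemma 2.1]{Anderson}. Hence $\Ric(g)=-3g$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Choose $\delta\in(0,1)$ with $(1+\delta)/(1-\delta)\le1+\eps$. By Lemmas \ref{lem:curv} and \ref{lem:growth}, Proposition \ref{prop:einstein} applies, with $\eta=C/R$, to every manifold $X$ constructed in Section \ref{sec:close}, provided that $R$ is large. Fix $R$ so large that the resulting Einstein metrics satisfy $|K+1|\le\delta$. Let $N,F,\La,t,\mathcal V,\mathcal W$ be given by Proposition \ref{prop:wide} for this $R$ and for $Q$.

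A {\em translate} of $\ga\in F$ is an element $t^m\ga t^{-m}$. Translates of $R$-wide elements are $R$-wide, and their tubes leave every compact subset of $N$ as $m\to\infty$. Reserve one element $\ga_0\in\mathcal V$, whose tube will be left alone. We choose pairs $(\ga_i,k_i)$, $i\ge1$, to carry out the following tasks:

\medskip
(a) For each $w\in\mathcal W$, choose a translate of $w$, with exponent $1$.

(b) For each homomorphism $h:F\to G$ with $h(\La)\ne1$, choose a translate $\ga$ of an element of $\mathcal V$ such that $h(\ga)\ne1$, with exponent $1$.

(c) For each $k\in\mathcal K$, choose a translate of $\ga_0$, with exponent $k$.

\medskip
Since $F$ is finitely generated and $G$ is countable, there are only countably many tasks. We perform them in order, taking $m$ so large each time that the new tube misses the tube of $\ga_0$ and the finitely many tubes already chosen. This is possible in case (b) as well. Indeed, for large $m$ the tubes of all the elements of the finite set $t^m\mathcal Vt^{-m}$ miss the earlier tubes. This set normally generates $t^m\La t^{-m}=\La$, so $h$ is nontrivial on one of its elements.

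Close the tubes of the $\ga_i$, $i\ge 1$, as in Section \ref{sec:close}, and apply Proposition \ref{prop:einstein}. The finitely generated group $\Ga$ in \eqref{eq:pi} then acts faithfully, properly discontinuously and isometrically on a Hadamard $4$-manifold with $\Ric=-3g$ and $|K+1|\le\delta$. By (c), its nontrivial point stabilizers are cyclic and their orders form the set $\mathcal K$.

The elements chosen in (b) and (c) lie in $\La$. Since $t$ acts trivially on $F/\La$, those chosen in (a) are congruent modulo $\La$ to the corresponding elements of $\mathcal W$. So the quotient of $\Ga$ by the image of $\La$ is $F/\ncl{\La,\mathcal W}\cong Q$. Let $\theta:\Ga\to Q$ be the quotient map. The element $\ga_0$ is still represented by a closed geodesic of $(O,\bar g)$. Its image in $\Ga$ therefore has infinite order, and it lies in $\ker\theta$.

Let $\Ga\to G$ be a homomorphism, and let $h:F\to G$ be its composition with $F\to\Ga$. Then $h$ kills every element chosen in (b). If $h(\La)\neq1$, this would contradict the choice made for $h$ itself. Hence $h(\La)=1$, and the homomorphism factors through $\theta$.

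Finally, apply the first warped product of Section \ref{sec:warp} a total of $n-4$ times. We obtain an Einstein Hadamard $n$-manifold with $|K+1|\le\delta$, on which $\Ga$ acts properly discontinuously with the same point stabilizers. Multiplying the metric by $1-\delta$ puts its sectional curvature in $[-1-\eps,-1]$. \qed

\end{document}
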